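\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\lm}{\lambda}
\newcommand{\sk}{{\sf k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\inc}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\tp}{\operatorname{end}}
\newcommand{\ini}{\operatorname{in}}
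\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{The Reduction Numbers of the Maximal Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sally asked whether all minimal reductions of the maximal ideal of a Cohen-Macaulay local ring
have the same reduction number. We show that they need not, and we determine which sets of
reduction numbers occur: in every dimension $d\geq 2$, a finite set with more than one element
occurs if and only if its least element is at least three. The examples are normal domains and
exist in every characteristic. In characteristic zero we also obtain arbitrarily many reduction
numbers for isolated complete intersection singularities, and for Gorenstein rings whose
associated graded ring is a domain. In addition, we show that the theorems of Puthenpurakal and
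of Ananthnarayan and Huneke on the invariance of $\lm(\m^{n+1}/J\m^n)$ do not extend to the next
value of $n$, and we prove a converse to a theorem of Marley.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $(R,\m,\sk)$ is a Cohen-Macaulay local ring of dimension $d\geq 1$ with $\sk$
infinite, and write $\G=\gr_\m(R)$. The reduction number $r_J(\m)$ of $\m$ with respect to a
minimal reduction $J$ is the least $n$ for which $\m^{n+1}=J\m^n$. In \cite{S1}, J.~Sally proves
that $\G$ is Cohen-Macaulay as soon as $r_J(\m)\leq 2$ for one $J$. In \cite{S2}, she raises the
following question.

\begin{question}[Sally]\label{Qsally}
Is $r_J(\m)$ independent of the minimal reduction $J$?
\end{question}

A finer problem, studied by T.~Puthenpurakal \cite{P} and by H.~Ananthnarayan and C.~Huneke
\cite{AH}, is whether the lengths $\lm(\m^{n+1}/J\m^n)$ are independent of $J$. To discuss both
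problems, we fix some notation.

\begin{definition}\hfill\\
a) We set $\Sigma(R)=\{r_J(\m) : J \text{ is a minimal reduction of }\m\}$.

\noindent
b) As in \cite{AH}, $\m$ is \emph{$n$-standard with respect to $J$} if $J\cap\m^j=J\m^{j-1}$ for
$1\leq j\leq n$, and is \emph{$n$-standard} if this is so for all minimal reductions $J$.

\noindent
c) With $e$ the multiplicity of $R$, we set
$\Phi(n)=e-\sum_{i=0}^n(-1)^i\binom{d-1}{i}\lm(\G_{n-i})$.
\end{definition}

\begin{remark}\label{Rknown}
We collect what is known about Question \ref{Qsally}.

\noindent
1) The set $\Sigma(R)$ is finite \cite{T}. If $\depth\G\geq d-1$, then it has one element, by
S.~Huckaba \cite{Hu} and N.~V.~Trung \cite{T}. Under the same hypothesis, T.~Marley \cite{M1}
shows that $\lm(\m^{n+1}/J\m^n)=\Phi(n)$ for all $n$ and $J$. This covers the case $d=1$, and the
case where $d=2$ and $\G$ is reduced.

\noindent
2) By 1) and Sally's theorem, $\Sigma(R)$ has one element whenever $\min\Sigma(R)\leq 2$.

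\noindent
3) For $\m$-primary ideals other than $\m$, the reduction number can depend on the reduction; see
\cite{Hu} and \cite{M2}. We know of no earlier example for the maximal ideal.
\end{remark}

Without a depth hypothesis, one has the following results from \cite{P} and
\cite[Theorems 3.5, 4.7 and 5.7]{AH}.

\begin{theorem}[Puthenpurakal, Ananthnarayan-Huneke]\label{TPAH}\hfill\\
{\rm a)} The length $\lm(\m^3/J\m^2)$ is independent of $J$.

\noindent
{\rm b)} If $\m$ is $n$-standard with respect to $J$, then $\lm(\m^{j+1}/J\m^j)=\Phi(j)$ for
$j\leq n$.

\noindent
{\rm c)} If $R$ contains a field, $\sk$ is algebraically closed and $\G$ is a domain, then $\m$ is
three-standard, and so $\lm(\m^4/J\m^3)$ is independent of $J$.
\end{theorem}

Our main theorem, proved in Section \ref{Snormal}, answers Question \ref{Qsally} in the negative.
It says that Remark \ref{Rknown}(2) is the only constraint on the finite set $\Sigma(R)$. (Sets with
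one element are realized by hypersurfaces.)

\begin{theorem}\label{Tmain}
Let $\sk$ be an algebraically closed field, let $d\geq 2$, and let $\Sigma$ be a finite set of
non-negative integers with at least two elements. There is a $d$-dimensional Cohen-Macaulay local
ring $R$ with residue field $\sk$ and $\Sigma(R)=\Sigma$ if and only if $\min\Sigma\geq 3$. In that
case $R$ can be taken to be a normal domain, essentially of finite type over $\sk$.
\end{theorem}

Taking $\Sigma=\{3,N\}$, we find normal surface singularities in which one minimal reduction has
reduction number three and another has reduction number as large as we please. In these rings
$\lm(\m^4/J\m^3)$ is zero for some $J$ and non-zero for others, so Theorem \ref{TPAH}(a) does not
extend to the next length. The rings are cones over smooth curves. The reduction number jumps when
the linear space defined by $J$ meets a line that has many points in common with the curve.

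In view of Theorem \ref{TPAH}(c), one might hope for a positive answer when $R$ or $\G$ has better
properties. In Sections \ref{Sci} and \ref{Sdomain} we rule out the most natural such statements.

\begin{theorem}\label{Tgood}
Let $\sk$ be an algebraically closed field of characteristic zero and let $s\geq 1$. There are
complete local $\sk$-algebras $R$ with residue field $\sk$ and $|\Sigma(R)|\geq s$ of each of the
following kinds:

\noindent
{\rm a)} $R$ is a two-dimensional complete intersection with an isolated singularity;

\noindent
{\rm b)} $R$ is a three-dimensional Gorenstein ring and $\G$ is a domain.
\end{theorem}

The method used for b) also shows that parts b) and c) of Theorem \ref{TPAH} are sharp.

\begin{theorem}\label{Tsharp}
Let $\sk$ be an algebraically closed field of characteristic zero and let $n\geq 3$. There is a
three-dimensional Cohen-Macaulay local $\sk$-algebra with residue field $\sk$ such that $\G$ is a
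domain, $\m$ is $n$-standard, and $\lm(\m^{n+2}/J\m^{n+1})$ depends on $J$.
\end{theorem}

By Remark \ref{Rknown}(1), the dimensions in these theorems cannot be lowered. Finally, we prove in
Section \ref{Sdepth} that Marley's hypothesis is necessary for invariance, provided one asks that
invariance survive certain finite free extensions.

\begin{theorem}\label{Tconverse}
Let $(x_1,\ldots,x_d)$ be a minimal reduction of $\m$. For $N\geq 1$, let $\m_N$ be the maximal
ideal of the local ring $R_N=R[y_1,\ldots,y_d]/(y_1^N-x_1^N,\ldots,y_d^N-x_d^N)$. Then
$\depth\G\geq d-1$ if and only if, for all $N$ and $n$, the length $\lm(\m_N^{n+1}/J\m_N^n)$ is
independent of the minimal reduction $J$ of $\m_N$.
\end{theorem}

Section \ref{Sprelim} contains the two tools needed for Theorems \ref{Tgood}, \ref{Tsharp} and
\ref{Tconverse}.

\section{Preliminaries}\label{Sprelim}

\centerline{\bf Koszul Homology}
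\vskip 5pt

For a non-zero graded module $N$ of finite length, $\tp N$ is the largest degree in which $N$ is
non-zero. Koszul complexes on homogeneous elements are graded so that their differentials have
degree zero. Elements $x_1,\ldots,x_d\in\m$ generate a minimal reduction $J$ exactly when their
classes in $\G_1$ form a system of parameters of $\G$. We denote this system by $J^*$. By
Nakayama's lemma, $r_J(\m)=\tp H_0(J^*;\G)$.

\begin{remark}\label{Rkoszul}\hfill\\
1) We have $H_i(J^*;\G)=\Tor_i^P(\G,\sk)$, where $P$ is the polynomial ring $\sk[J^*]$. Hence
$H_2(J^*;\G)=0$ if and only if $\depth\G\geq d-1$. Moreover, if $H_2(J^*;\G)$ vanishes in degrees
less than $n$, then $H_i(J^*;\G)$ vanishes in degrees at most $n$ for every $i\geq 3$, because the
initial degrees in a minimal free resolution increase strictly.

\noindent
2) Let $R'=R[z]_{(\m,z)}$, with associated graded ring $\G[z]$. A linear system of parameters of
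$\G[z]$ cannot lie in $\G_1$. So its span has a basis $z-\ell,x_1,\ldots,x_d$ with
$\ell,x_i\in\G_1$. Here $z-\ell$ is regular and $\G[z]/(z-\ell)\cong\G$. Thus $x_1,\ldots,x_d$ is a
system of parameters of $\G$ with the same Koszul homology, and every linear system of parameters
of $\G$ arises in this way. In particular, $\Sigma(R')=\Sigma(R)$.
\end{remark}

Part a) of the next proposition is contained in \cite[Proposition 2.5]{AH}. The complexes in the
proof are those of Huckaba and Marley \cite{HM}.

\begin{proposition}\label{Plength}
Let $J$ be a minimal reduction of $\m$ and let $n\geq 0$.

\noindent
{\rm a)} If $H_1(J^*;\G)_j=0$ for $j<n$, then $\m$ is $n$-standard with respect to $J$.

\noindent
{\rm b)} If $H_2(J^*;\G)_j=0$ for $j<n$, then
$\lm(\m^{n+1}/J\m^n)=\Phi(n)+\dim_\sk H_2(J^*;\G)_n$.
\end{proposition}

\begin{proof}
Let $K$ be the Koszul complex over $R$ on $d$ generators of $J$. Let $K^{(j)}$ be the subcomplex with
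$K^{(j)}_i=\m^{j-i}K_i$, where non-positive powers of $\m$ equal $R$, and put $Q^{(j)}=K/K^{(j)}$.
The quotient $K^{(j)}/K^{(j+1)}$ is the strand of degree $j$ of the Koszul complex on $J^*$. So
$Q^{(j)}$ is filtered by the strands of degree less than $j$. Since $H_1(K)=0$, for $j\geq 1$ we have
an exact sequence
\begin{equation}\label{Efour}
0\to H_1(Q^{(j)})\to\m^j/J\m^{j-1}\to R/J\to H_0(Q^{(j)})\to 0 .
\end{equation}
Under the hypothesis of a), $H_1(Q^{(j)})=0$ for $j\leq n$, and a) follows.

The Euler characteristic of $Q^{(n+1)}$ is the coefficient of $t^n$ in
$(1-t)^{d-1}\sum_j\lm(\G_j)t^j$, that is, $e-\Phi(n)$. As $\lm(R/J)=e$, the sequence \eqref{Efour}
gives
$$\lm(\m^{n+1}/J\m^n)=\Phi(n)+\sum_{i\geq 2}(-1)^i\lm\bigl(H_i(Q^{(n+1)})\bigr).$$
Under the hypothesis of b), Remark \ref{Rkoszul}(1) shows that $H_i(Q^{(n)})=0$ for $i\geq 2$ and
$H_i(Q^{(n+1)})=0$ for $i\geq 3$. The homology sequence of
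$0\to K^{(n)}/K^{(n+1)}\to Q^{(n+1)}\to Q^{(n)}\to 0$ then yields
$H_2(Q^{(n+1)})\cong H_2(J^*;\G)_n$.
\end{proof}

\vskip 5pt
\centerline{\bf Root Extensions}
\vskip 5pt

Replacing a variable of weight $w$ by a form of degree $w$ in new variables is a familiar way to
reach a standard grading; see for instance \cite{MP}. We use a filtered version. Its point is that
homogeneous systems of parameters of any degrees become minimal reductions of one maximal ideal.

\begin{setup}\label{Sroot}
Let $(A,\n,\sk)$ be a $d$-dimensional Cohen-Macaulay local ring with $\sk$ infinite. Let $\{F_j\}$ be
a descending multiplicative filtration by ideals, with $F_j=A$ for $j\leq 0$ and $F_1=\n$, such that
each power of $\n$ contains some $F_j$. Put $\ov A=\bigoplus_jF_j/F_{j+1}$. For $1\leq i\leq m$, let
$w_i\geq 1$ and $g_i\in F_{w_i}$, and assume that the classes $\ov g_i\in\ov A_{w_i}$ generate
$\ov A$ as a $\sk$-algebra. We call $w_i$ the \emph{weight} of $g_i$, and we call
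$$R=A[y_1,\ldots,y_m]/(y_1^{w_1}-g_1,\ldots,y_m^{w_m}-g_m)$$
a \emph{root extension} of $A$. For a homogeneous system of parameters $f=f_1,\ldots,f_d$ of $\ov A$,
set
$$\rho(f)=\tp(\ov A/f\ov A)-\sum_{i=1}^d\deg f_i .$$
\end{setup}

\begin{proposition}\label{Proot}
In Setup \ref{Sroot}, $R$ is a $d$-dimensional Cohen-Macaulay local ring with residue field $\sk$. It
is Gorenstein, or a complete intersection, if $A$ is. Moreover:

\noindent
{\rm a)} $\G\cong\ov A[y_1,\ldots,y_m]/(y_i^{w_i}-\ov g_i)$, with $\deg y_i=1$. In particular, $\G$ is a
finite free $\ov A$-module.

\noindent
{\rm b)} Let $T\inc\{1,\ldots,m\}$ have $d$ elements, and suppose that $\ov g_T=(\ov g_i)_{i\in T}$ is a
system of parameters of $\ov A$. Then $J_T=(y_i:i\in T)$ is a minimal reduction of $\m$, and as graded
vector spaces
$$H_q(J_T^*;\G)\cong H_q(\ov g_T;\ov A)\otimes_\sk \sk[y_i:i\notin T]/(y_i^{w_i})\quad\text{for all }q.$$

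\noindent
{\rm c)} For such $T$, we have $r_{J_T}(\m)=\rho(\ov g_T)+d+\sum_{i=1}^m(w_i-1)$.
\end{proposition}

\begin{proof}
The $A$-module $R$ is free on the monomials $y^\alpha$ with $0\leq\alpha_i<w_i$, and
$R/\n R=\sk[y]/(y_i^{w_i})$ is a local complete intersection. This gives the first assertions.

The ideals $F'_n=\bigoplus_\alpha F_{n-|\alpha|}\,y^\alpha$ form a multiplicative filtration of $R$
with $F'_1=\m$, and its associated graded ring is the ring in a). That ring is generated over $\sk$
by the $y_i$. Hence $F'_n=\m^n+F'_{n+1}$, and so $F'_n=\m^n+F'_j$ for all $j\geq n$. For large $j$ we
have $F'_j\inc\n^nR\inc\m^n$. Thus $F'_n=\m^n$, proving a).

Let $\G'=\ov A[y_i:i\notin T]/(y_i^{w_i}-\ov g_i)$, a free $\ov A$-module. In the polynomial ring
$\G'[y_i:i\in T]$, the sequence $(y_i^{w_i}-\ov g_i)_{i\in T}$ is regular with quotient $\G$, and the
sequence $(y_i)_{i\in T}$ is regular with quotient $\G'$. Computing the Koszul homology of the union of
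the two sequences in both orders, we get $H_q((y_i)_{i\in T};\G)\cong H_q(\ov g_T;\G')$. This is the
formula in b). For $q=0$ it shows that $J_T$ is a minimal reduction with
$r_{J_T}(\m)=\tp(\ov A/\ov g_T\ov A)+\sum_{i\notin T}(w_i-1)$, which is c).
\end{proof}

\section{Invariance of Lengths and the Depth of the Associated Graded Ring}\label{Sdepth}

It is asked in \cite[Question 3.1]{AH} when Marley's formula holds. For the maximal ideal, induction on
$n$ and Proposition \ref{Plength}(b) give the exact range in which it does.

\begin{corollary}\label{Cformula}
Let $J$ be a minimal reduction of $\m$. Then $\lm(\m^{j+1}/J\m^j)=\Phi(j)$ for all $j\leq n$ if and
only if $H_2(J^*;\G)_j=0$ for all $j\leq n$.
\end{corollary}

A root extension has reductions for which this range is as long as we wish, while it retains the
reductions for which the formula fails.

\begin{proof}[Proof of Theorem \ref{Tconverse}]
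The ring $R_N$ is the root extension of $R$ for the $\m$-adic filtration and the following elements:
generators of $\m$, among them $x_1,\ldots,x_d$, with weight one, and $x_1^N,\ldots,x_d^N$ with weight
$N$. Its associated graded ring is finite and free over $\G$, and so has the same depth as $\G$. If
this depth is at least $d-1$, the lengths are independent of $J$ by Remark \ref{Rkoszul}(1) and
Corollary \ref{Cformula}.

If $\depth\G\leq d-2$, then $H_2(x_1^*,\ldots,x_d^*;\G)$ is non-zero. Let $n$ be its initial degree, and
choose $N$ with $2N>n$. By Proposition \ref{Proot}(b), the second Koszul homology of $\gr_{\m_N}(R_N)$
has initial degree $n$ for the reduction $(x_1,\ldots,x_d)$. For the reduction $(y_1,\ldots,y_d)$, it
vanishes in degrees less than $2N$. By Proposition \ref{Plength}(b), these two reductions give
different values of $\lm(\m_N^{n+1}/J\m_N^n)$.
\end{proof}

\section{Reduction Numbers of the Maximal Ideal: the Normal Case}\label{Snormal}

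In this section $\sk$ is algebraically closed, of any characteristic. We show that the Hilbert functions
of the linear sections of an essentially arbitrary finite set of points occur as the lengths
$\lm(\m^{n+1}/J\m^n)$ of a normal surface singularity. Theorem \ref{Tmain} then follows by choosing the
points suitably.

\begin{setup}\label{Spoints}
Let $\Gamma$ be a finite set, and let $V$ be a subspace of the algebra $\sk^\Gamma$ of functions on
$\Gamma$, such that

\noindent
a) the functions in $V$ have no common zero,

\noindent
b) every non-zero function in $V$ is non-zero at three or more points, and

\noindent
c) $|\Gamma|-\dim V\geq 3$.

We write $V^n$ for the span of the products of $n$ elements of $V$, and we use the same notation for
spaces of sections. For a pair $v=(v_1,v_2)$ in $V$ and $n\geq 2$, set
$$h_v(n)=\dim_\sk V^n/(v_1V^{n-1}+v_2V^{n-1}).$$
\end{setup}

The next lemma puts the Gale transform of $(\Gamma,V)$ on a curve. The relation between Gale duality and
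Serre duality is classical; see \cite{EP}. Line bundles of the form $\omega(D-E)$ are also the source of
the failures of projective normality studied in \cite{GL}.

\begin{lemma}\label{Lcurve}
There are a smooth connected projective curve $X$ containing $\Gamma$, a very ample line bundle $\cH$ on
$X$, and a trivialization over $\Gamma$ of $\cL=\cH(\Gamma)$, with the following properties.

\noindent
{\rm 1)} For $n\geq 1$, we have $H^0(\cH)^n=H^0(\cH^n)$, and this space maps onto $H^0(\cH^n|_\Gamma)$.

\noindent
{\rm 2)} $H^1(\cL^n)=0$ for $n\geq 1$, and $H^1(\cL^n(-\Gamma))=0$ for $n\geq 2$.

\noindent
{\rm 3)} The image of $H^0(\cL)\to H^0(\cL|_\Gamma)=\sk^\Gamma$ is $V$.
\end{lemma}

\begin{proof}
Let $U\inc\sk^\Gamma$ be the orthogonal complement of $V$ for the pairing $\sum_pu(p)v(p)$. By b), the
evaluations at the points of $\Gamma$ are non-zero and pairwise non-proportional functionals on $U$. They
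embed $\Gamma$ in the projective space $\mathbb P^r$ whose space of linear forms is $U$. The image spans
$\mathbb P^r$, and $r\geq 2$ by c). The evaluations also trivialize $\cO(1)|_\Gamma$, in such a way that
restriction of linear forms is the inclusion $U\inc\sk^\Gamma$.

Take $a\gg 0$. The forms of degree $a$ vanishing on $\Gamma$ map onto $\cO_p/\m_p^2$ at every point
$p\notin\Gamma$, and onto $\m_p/\m_p^2$ at every $p\in\Gamma$. By Bertini's theorem, $r-1$ general such
forms define a smooth curve $X\supseteq\Gamma$. Being a complete intersection, $X$ is connected and
projectively normal, $H^0(\cO_X(1))=U$, and $\omega_X=\cO_X(\kappa)$ with $\kappa=(r-1)a-r-1$. We may
assume that $\kappa>|\Gamma|$. Put $\cH=\cO_X(\kappa-1)=\omega_X(-1)$. Then 1) holds.

The space $H^1(\cL)$ is dual to $H^0(\cO_X(1)(-\Gamma))$, which is zero because $\Gamma$ spans
$\mathbb P^r$. The other line bundles in 2) have degree greater than $\deg\omega_X$. This proves 2).

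Trivialize $\cL|_\Gamma=\omega_X(\Gamma)|_\Gamma\otimes\cO(-1)|_\Gamma$ by residues and the given
trivialization of $\cO(1)|_\Gamma$. If $s\in H^0(\cL)$ and $u\in U$, the residues of the differential $su$
add up to zero. So the image of $H^0(\cL)$ lies in $U^\perp=V$. Since $H^1(\cL)=0$, the codimension of this
image in $\sk^\Gamma$ is $h^1(\cH)=\dim U$. This proves 3).
\end{proof}

\begin{theorem}\label{Tpoints}
In Setup \ref{Spoints}, there are a two-dimensional normal local domain $(R,\m,\sk)$, essentially of finite
type over $\sk$, and a linear map $\pi\colon\m/\m^2\to V$ with the following properties.

\noindent
{\rm a)} If $J=(z_1,z_2)$ is a minimal reduction of $\m$, then the functions $v_i=\pi(z_i)$ have no common
zero, and
$$\lm(\m^{n+1}/J\m^n)=h_v(n+1)\quad\text{for all }n\geq 3.$$

\noindent
{\rm b)} Every pair in $V$ without a common zero arises in this way from a minimal reduction.
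\end{theorem}

\begin{proof}
Take $X$, $\cH$ and $\cL$ as in Lemma \ref{Lcurve}. The line bundle $\cL$ is ample. It is generated off
$\Gamma$ by the subspace $H^0(\cH)\inc H^0(\cL)$, and it is generated on $\Gamma$ by Lemma \ref{Lcurve}(3)
and Setup \ref{Spoints}(a). Let
$$B=\bigoplus_{n\geq 0}H^0(\cL^n),\qquad B'=\sk[B_1]\inc B,\qquad
\fb=\bigoplus_{n\geq 1}H^0(\cL^n(-\Gamma))\inc B .$$
Then $B$ is a finitely generated normal domain of dimension two. Let $R$ be its localization at $B_{>0}$.

\medskip\noindent
\underline{Claim 1:} $\fb\inc B'$, and $B'_n/\fb_n\cong V^n$ for $n\geq 1$.

We show by induction on $j$ that the subspace $H^0(\cH^n(j\Gamma))$ of $B_n$ lies in $B'_n$ for
$0\leq j\leq n-1$. The case $j=0$ is Lemma \ref{Lcurve}(1). Let $j\geq 1$, and choose $s\in H^0(\cL)$ with no
zero on $\Gamma$. The space $s^jH^0(\cH)^{n-j}$ is contained in $B'_n$ and in $H^0(\cH^n(j\Gamma))$. As
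$n-j\geq 1$, Lemma \ref{Lcurve}(1) shows that it maps onto $H^0(\cH^n(j\Gamma)|_\Gamma)$. The kernel of this
restriction on $H^0(\cH^n(j\Gamma))$ is $H^0(\cH^n((j-1)\Gamma))$, which completes the induction. The case
$j=n-1$ says that $\fb_n\inc B'_n$. Finally, $\fb_n$ is the kernel of restriction to $\Gamma$, and $B'_n$
restricts onto $V^n$.

\medskip\noindent
\underline{Claim 2:} If $x_1,x_2\in B_1$ have no common zero on $X$, then
$$B_{n+1}=x_1B_n+x_2B_n\ \text{ for }n\geq 2,\qquad \fb_{n+1}=x_1\fb_n+x_2\fb_n\ \text{ for }n\geq 3.$$

This is the base point free pencil trick. Tensor the exact sequence
$0\to\cL^{-1}\to\cO_X^{2}\to\cL\to 0$ with $\cL^n$ or with $\cL^n(-\Gamma)$, and apply Lemma
\ref{Lcurve}(2).

\medskip
Let $\fc_n=B_{\geq n}R$, so that $\fc_n/\fc_{n+1}=B_n$. By Claim 2, $B_j=B_1^{j-2}B_2$ for $j\geq 2$. It
follows that
\begin{equation}\label{Esandwich}
\fc_{n+1}\inc\m^n\inc\fc_n\quad\text{and}\quad\m^n/\fc_{n+1}=B'_n\quad\text{for }n\geq 1,
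\end{equation}
and that $\m\fc_n=\fc_{n+1}$ for $n\geq 2$. Let $\pi$ be the composite $\m/\m^2\to\m/\fc_2=B_1\to V$.

Now let $J=(z_1,z_2)\inc\m$, let $x_i$ be the class of $z_i$ in $B_1$, and let $v_i=\pi(z_i)$. By
\eqref{Esandwich},
\begin{equation}\label{Equot}
\m^{n+1}/(J\m^n+\fc_{n+2})\cong B'_{n+1}/(x_1B'_n+x_2B'_n)\quad\text{for }n\geq 1 .
\end{equation}
If $J$ is a reduction, the right side vanishes for some $n$. Since $B_1$ generates $\cL$, the sections
$x_1,x_2$ then have no common zero on $X$, and in particular none on $\Gamma$.

Conversely, suppose that $x_1,x_2$ have no common zero on $X$. For $n\geq 1$, Claim 2 gives
$\fc_{n+2}=J\fc_{n+1}+\fc_{n+3}=J\fc_{n+1}+\m\fc_{n+2}$. By Nakayama's lemma,
$\fc_{n+2}=J\fc_{n+1}\inc J\m^n$. So the left side of \eqref{Equot} is $\m^{n+1}/J\m^n$. For $n\geq 3$, Claims
1 and 2 identify the right side with $V^{n+1}/(v_1V^n+v_2V^n)$. This vanishes for large $n$, because the
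spaces $V^n$ eventually have constant dimension and some linear combination of $v_1,v_2$ is a unit of
$\sk^\Gamma$. Hence $J$ is a minimal reduction. Together with the previous paragraph, this proves a).

For b), lift $v_1$ to a non-zero $x_1\in B_1$ and $v_2$ to $x_2\in B_1$. Adding to $x_2$ a general element of
$H^0(\cH)=\fb_1$, we may assume that $x_2$ does not vanish at the finitely many zeros of $x_1$ outside
$\Gamma$. Then $x_1,x_2$ have no common zero on $X$, and so they generate a minimal reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The condition $\min\Sigma\geq 3$ is necessary by Remark \ref{Rknown}(2). For sufficiency we may take $d=2$, by
Remark \ref{Rkoszul}(2). Write $\Sigma=\{m_0<m_1<\cdots<m_s\}$, with $m_0\geq 3$ and $s\geq 1$. Fix distinct
elements $c_0,c_1,\ldots$ of $\sk$, and put
$$\Gamma_0=\{(c_a,c_b):a+b\leq m_0\}\inc\sk^2,\qquad
\Gamma_i=\{c_0,\ldots,c_{m_i}\}\inc\sk\quad(1\leq i\leq s).$$
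Let $V_i\inc\sk^{\Gamma_i}$ consist of the polynomial functions of degree at most one. Thus $\dim V_0=3$, and
$\dim V_i=2$ for $i\geq 1$. By Newton interpolation, evaluation is a bijection from the polynomials of degree
at most $m_i$ to $\sk^{\Gamma_i}$. Hence
\begin{equation}\label{Einterp}
V_i^n\cong\operatorname{Sym}^nV_i\ \text{ for }n\leq m_i,\qquad V_i^n=\sk^{\Gamma_i}\ \text{ for }n\geq m_i .
\end{equation}

Let $\Gamma$ be the disjoint union of the $\Gamma_i$, and let $V=\bigoplus_iV_i$. A line contains at most
$m_0+1$ of the $\binom{m_0+2}{2}$ points of $\Gamma_0$, and $|\Gamma_i|\geq 5$ for $i\geq 1$. So the conditions
of Setup \ref{Spoints} hold. Let $R$ be the ring given by Theorem \ref{Tpoints}.

Let $v=(v_1,v_2)$ be a pair in $V$ without a common zero. Since $V^n=\bigoplus_iV_i^n$, the function $h_v$ is the
sum of the corresponding functions for the $\Gamma_i$. If $v$ restricts to a spanning set of $V_i$, the $i$th
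summand is zero. If it does not, then by \eqref{Einterp} the $i$th summand is non-zero in degrees
$2,\ldots,m_i$. It is zero in higher degrees, as some linear combination of $v_1,v_2$ is a unit. Two functions
never span $V_0$, so we may define
$$\sigma(v)=\max\{m_i: v\text{ does not span }V_i\}\in\Sigma .$$
Then $h_v(n)=0$ exactly when $n>\sigma(v)$. By Theorem \ref{Tpoints}(a), a minimal reduction $J$ with
associated pair $v$ satisfies $\max\{3,r_J(\m)\}=\sigma(v)$.

Each $m_i$ is a value of $\sigma$: take $v_1=1$, and let $v_2$ be zero on $\Gamma_i$ and the first coordinate
function on the other $\Gamma_j$. By Theorem \ref{Tpoints}(b), the numbers $\max\{3,r_J(\m)\}$ therefore form
exactly the set $\Sigma$. In particular $\Sigma(R)$ has more than one element, so $r_J(\m)\geq 3$ for all $J$ by
Remark \ref{Rknown}(2). Hence $\Sigma(R)=\Sigma$.
\end{proof}

\section{The Complete Intersection Case}\label{Sci}

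For the rest of the paper, $\sk$ is algebraically closed of characteristic zero. By Proposition \ref{Proot}(c),
we can produce many reduction numbers by finding a filtered ring on which $\rho$ takes many values. Here the ring
is regular, and the filtration comes from a well-known monomial ideal.

\begin{setup}\label{Sideal}
Let $c\geq 3$ and $N=2c$. Let $A=\sk[[u,v]]$, with maximal ideal $\n$, and let
$I=(u^c,u^{c-1}v,uv^{c-1},v^c)$. For a monomial $\mu$, let $o(\mu)$ be the largest $j$ with $\mu\in I^j$, and put
$w(\mu)=\deg\mu+c\,o(\mu)$. Let $F_n$ be the ideal generated by the monomials with $w(\mu)\geq n$.
\end{setup}

We have $w(\mu\mu')\geq w(\mu)+w(\mu')$, with equality exactly when $o(\mu\mu')=o(\mu)+o(\mu')$. Also
$\deg\mu\leq w(\mu)\leq 2\deg\mu$. So $\{F_n\}$ is a filtration as in Setup \ref{Sroot}, and $\ov A$ is
isomorphic to $\gr_I(A)$ with a new grading. It is generated by $u,v$ in degree one and the four generators of
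$I$ in degree $N$. Since $\n^{2c}\inc I$, we have $c\,o(\mu)\leq\deg\mu<c\,o(\mu)+2c$. Therefore
\begin{equation}\label{Efloor}
\lfloor w(\mu)/N\rfloor=o(\mu).
\end{equation}

\begin{lemma}\label{Lrho}
For $1\leq q\leq c-2$, the classes of $u^{cq}$ and $v^{cq}$ form a system of parameters $f^{(q)}$ of $\ov A$ in
degree $Nq$, and $\lfloor\rho(f^{(q)})/N\rfloor=c-3-q$.
\end{lemma}

\begin{proof}
Put $Q=(u^{cq},v^{cq})$. For $j\geq q$, the part of $\ov A/f^{(q)}\ov A$ spanned by the monomials with $o(\mu)=j$
is $I^j/(I^{j+1}+QI^{j-q})$. It vanishes if and only if $I^j=QI^{j-q}$. Both ideals are generated by monomials of
degree $cj$. For $I^j$, the exponents of $u$ in these monomials form the set
$$E_j=\{\alpha+(c-1)\beta:0\leq\alpha,\beta\leq j\}.$$
For $QI^{j-q}$, they form the set $E_{j-q}\cup(cq+E_{j-q})$.

If $j-q\geq c-2$, then $E_{j-q}=\{0,\ldots,c(j-q)\}$ and $j-q\geq q$. So the second set is all of
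$\{0,\ldots,cj\}$, and the ideals are equal. If $j-q=c-3$, then $c-2$ lies in $E_j$ but not in the second set. By
\eqref{Efloor}, the integer part of $\tp(\ov A/f^{(q)}\ov A)/N$ is $q+c-3$. Subtracting $2q$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgood}{\rm (a)}]
Take $c=s+2$ in Setup \ref{Sideal}. Let $R$ be the root extension of $A$ for the following elements:
\begin{itemize}
\item $u$ and $v$, with weight one;
\item a general basis of the span of $u^c,u^{c-1}v,uv^{c-1},v^c$, with weight $N$;
\item for each $q=1,\ldots,s$, a general basis of the span of $u^{cq},v^{cq}$, with weight $Nq$.
\end{itemize}
Then $R$ is a two-dimensional complete intersection. By Lemma \ref{Lrho} and Proposition \ref{Proot}(c), the $s$
pairs in the last item give minimal reductions with $s$ different reduction numbers.

The linear systems of binary forms in the last two items have no base points. Hence the product of the chosen
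forms of weight greater than one is squarefree. A height one prime $\mathfrak p$ of $A$ therefore contains at most
one of them, and that one is a uniformizer of $A_{\mathfrak p}$. Adjoining a root of a uniformizer gives a discrete
valuation ring, and adjoining roots of units is \'etale. So $R$ is regular in codimension one, that is, it has an
isolated singularity.
\end{proof}

\section{The Case of an Integral Associated Graded Ring}\label{Sdomain}

To make $\G$ a domain, we start with a non-graded subring of a graded domain and filter it by order. Let
$S=\sk[x_1,x_2,x_3]$ and $\widehat S=\sk[[x_1,x_2,x_3]]$. If $M$ is a submodule, not necessarily graded, of a
finite graded free $S$-module $E$, we write $\ini(M)\inc E$ for the span of the lowest degree components of the
elements of $\widehat S\otimes_SM$. This is a graded $S$-submodule of $E$.

\begin{setup}\label{Sorder}
Let $r\leq 4$, and fix pairwise non-proportional linear forms $\ell_1,\ldots,\ell_r$ in $x_2,x_3$. For positive
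integers $d_1,\ldots,d_r$, let
$$C=C(d_1,\ldots,d_r)=S[\theta_1,\ldots,\theta_r]/(\theta_i^2-x_1^{2d_i-1}\ell_i),\qquad\deg\theta_i=d_i .$$
The elements $x_1\ell_i$ are independent modulo squares, so $C$ is a graded domain. It is free over $S$ on the
monomials $\theta_T=\prod_{i\in T}\theta_i$.

Let $A_0\inc C$ be an $S$-subalgebra that is free as an $S$-module. Put $A=\widehat S\otimes_SA_0$, and let $F_j$ be
the ideal of elements of $A$ with no components of degree less than $j$. Then $A$ is a three-dimensional
Cohen-Macaulay local ring. By the Artin-Rees lemma, $\{F_j\}$ is a filtration as in Setup \ref{Sroot}. The ring
$\ov A=\ini(A_0)\inc C$ is a domain, finite over $S$.
\end{setup}

\begin{lemma}\label{Ldomain}
In Setup \ref{Sorder}, let $\mathcal Q$ be a finite set of positive integers. There is a root extension $R$ of $A$
such that $\G$ is a domain and, for each $q\in\mathcal Q$, three of the $g_i$ have weight $q$ and form a basis of
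the span of $x_1^q,x_2^q,x_3^q$.
\end{lemma}

We denote by $J_q$ the minimal reduction that Proposition \ref{Proot}(b) attaches to these three elements.

\begin{proof}
Choose homogeneous elements of positive degree that generate the $S$-algebra $\ov A$, and add to each a general
element of $S$ of the same degree. Let the $\ov g_i$ be the resulting elements, together with $x_1,x_2,x_3$ and,
for each $q\in\mathcal Q$, three general linear combinations of $x_1^q,x_2^q,x_3^q$. Lift them to $g_i\in F_{w_i}$,
lifting the elements of $S$ to themselves.

Each $\ov g_i$ with $w_i>1$ is a general member of a linear system on $\Spec\ov A$ whose only base point is the
vertex. By Bertini's theorem, the zero schemes of these elements are generically reduced, have no component in the
singular locus, and have no components in common. So for each such $i$, the fraction field $K$ of $\ov A$ has a
discrete valuation $\nu_i$, trivial on $\sk$, with $\nu_i(\ov g_i)=1$ and $\nu_i(\ov g_j)=0$ for all other $j$ with
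$w_j>1$.

Adjoin the roots $y_i$ to $K$ one at a time. The valuation $\nu_i$ is unramified in the field generated by the
earlier roots, so $y_i^{w_i}-\ov g_i$ is irreducible over that field by Eisenstein's criterion. Hence
$K\otimes_{\ov A}\G$ is a field. As $\G$ is free over $\ov A$, it is a domain.
\end{proof}

The next lemma exhibits a free module whose initial module is far from free.

\begin{lemma}\label{Linitial}
Let $c\geq 1$, and let $e_1,e_2,e_3$ be a basis of a graded free $S$-module, with $\deg e_1=a$ and
$\deg e_2=\deg e_3=b=a+c+1$. Let $M$ be the free submodule with basis
$$x_1e_1,\qquad x_2^ce_1+e_2,\qquad x_3^ce_1+e_3 .$$
Then $\ini(M)=Ie_1\oplus Z$, where $I=(x_1,x_2^c,x_3^c)$ and
$Z=\{v_2e_2+v_3e_3: x_2^cv_2+x_3^cv_3\in x_1S\}$. The module $Z$ has the resolution
\begin{equation}\label{Eres}
0\to S(-b-c-1)\xrightarrow{(x_3^c,\,-x_2^c,\,-x_1)}S(-b-1)^2\oplus S(-b-c)\to Z\to 0 .
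\end{equation}
\end{lemma}

\begin{proof}
An element $\sum v_ie_i$ with $v_i\in\widehat S$ lies in $\widehat S\otimes M$ if and only if
$$v_1^{(j+c)}\equiv x_2^cv_2^{(j)}+x_3^cv_3^{(j)}\pmod{x_1}\quad\text{for all }j\in\mathbb Z,$$
where superscripts denote homogeneous components. Suppose that such an element has order $n$. Its lowest component
is $v_1^{(n-a)}e_1+v_2^{(n-b)}e_2+v_3^{(n-b)}e_3$. The congruence for $j=n-a-c$ shows that $v_1^{(n-a)}\in I$. Since
$v_1^{(n-b+c)}=v_1^{(n-a-1)}=0$, the congruence for $j=n-b$ shows that the sum of the other two terms lies in $Z$.

Conversely, $Z$ is a graded submodule of $M$, and $Ie_1$ is generated by the lowest components of the three basis
elements. Finally, $Z$ is isomorphic to the module of syzygies of the regular sequence $x_1,x_2^c,x_3^c$. It is
generated by $x_1e_2$, $x_1e_3$ and $x_3^ce_2-x_2^ce_3$, and \eqref{Eres} is part of the Koszul complex.
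\end{proof}

\begin{remark}\label{Rsubring}
Let $r=3$ and $\Theta=S\theta_1\oplus S\theta_2\oplus S\theta_3$. For any $S$-module $M$ with
$x_1\Theta\inc M\inc\Theta$, the module
$$C[M]=S\oplus M\oplus\bigoplus_{|T|\geq 2}S\theta_T$$
is a subring of $C$ containing $x_1C$. Indeed, let $T$ and $T'$ be non-empty. Then $\theta_T\theta_{T'}$ is a multiple
of the monomial indexed by their symmetric difference. If this difference has one element, then $T$ and $T'$ meet,
and the coefficient is divisible by $x_1$.
\end{remark}

For Theorem \ref{Tsharp}, we place the module of Lemma \ref{Linitial} in low degree.

\begin{proof}[Proof of Theorem \ref{Tsharp}]
Let $C=C(n-2,n,n)$. Let $M$ be as in Lemma \ref{Linitial}, with $c=1$ and $e_i=\theta_i$. It contains $x_1\Theta$, so we
may take $A_0=C[M]$ in Setup \ref{Sorder}. As a graded $S$-module, $\ov A$ is the direct sum of
$(x_1,x_2,x_3)\theta_1$, of $Z$, and of a free module. Let $R$ be given by Lemma \ref{Ldomain} with
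$\mathcal Q=\{1,n\}$, so that $\G$ is a domain.

There is an exact sequence $0\to Z\to S(-n)^3\to S(-n+1)\to\sk(-n+1)\to 0$. Hence the local cohomology modules of
$\ov A$ at the irrelevant ideal are $H^0=0$, $H^1=\sk(-n+2)$ and $H^2=\sk(-n+1)$. Since $\G$ is free over $\ov A$ on
elements of non-negative degree, $H^0(\G)=0$, and $H^1(\G)$ and $H^2(\G)$ vanish in degrees less than $n-2$ and $n-1$
respectively. For any minimal reduction $J$, consider the spectral sequence
$$H_p(J^*;H^i(\G))\Longrightarrow H_{p-i}(J^*;\G).$$
It shows that $H_1(J^*;\G)$ is filtered by subquotients of $H^1(\G)(-2)^3$ and $H^2(\G)(-3)$. So $H_1(J^*;\G)$ vanishes
in degrees less than $n$, and $\m$ is $n$-standard by Proposition \ref{Plength}(a).

The module $Z$ has projective dimension one, so
$$H_2(x_1,x_2,x_3;\ov A)=\Tor_2^S\bigl((x_1,x_2,x_3)\theta_1,\sk\bigr)=\sk(-n-1).$$
On the other hand, $H_2(x_1^n,x_2^n,x_3^n;\ov A)$ vanishes in degrees less than $2n$, and $2n>n+1$. Propositions
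\ref{Proot}(b) and \ref{Plength}(b) now give
$$\lm(\m^{n+2}/J_1\m^{n+1})=\Phi(n+1)+1,\qquad\lm(\m^{n+2}/J_n\m^{n+1})=\Phi(n+1).\qedhere$$
\end{proof}

For Theorem \ref{Tgood}(b), the same module has to appear in high degree. We place it in the canonical module of a
subring, and then extend the subring by its canonical module. This is a variant of Fossum's construction of
Gorenstein rings \cite{F}.

\begin{proof}[Proof of Theorem \ref{Tgood}{\rm (b)}]
Let $c=s+1$ and $C=C(c+2,1,1)$. Let $M'\inc\Theta$ be the free module with basis
$$x_1\theta_2,\qquad x_1\theta_3,\qquad\theta_1-x_2^c\theta_2-x_3^c\theta_3 .$$
It contains $x_1\Theta$, so $A'=C[M']$ is a ring by Remark \ref{Rsubring}. For $y\in C$, let $\tau(y)\in S$ be the
coefficient of $\theta_1\theta_2\theta_3$ in $y$. The pairing $\tau(yy')$ on $C$ is perfect, and the dual basis element
to $\theta_T$ is the monomial indexed by the complement of $T$. Define the $A'$-module
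$$W=\{y\in C:\tau(yA')\inc x_1S\}.$$
Since $x_1C\inc A'$, the map $y\mapsto x_1^{-1}\tau(y\,\cdot\,)$ is an isomorphism $W\to\Hom_S(A',S)$.

Set $e_1=\theta_2\theta_3$, $e_2=\theta_1\theta_3$ and $e_3=\theta_1\theta_2$. These have degrees $2$, $c+3$ and $c+3$.
An element $\sum v_ie_i$ lies in $W$ exactly when $v_1\equiv x_2^cv_2+x_3^cv_3\pmod{x_1}$. Hence
$$W=M\oplus\bigoplus_{|T|\neq 2}Sx_1\theta_T ,$$
where $M$ is the module of Lemma \ref{Linitial} with $a=2$ and $b=c+3$.

Choose $d_4\geq 1$ such that the $S$-module $\ini(A')$ is generated in degrees at most $d_4$, and put
$$A_0=A'\oplus W\theta_4\inc C(c+2,1,1,d_4).$$
This is a subring, because $\theta_4^2C\inc x_1C\inc A'$, and it is free over $S$. The $S$-linear form
$y'+y\theta_4\mapsto x_1^{-1}\tau(y)$ induces a perfect pairing on $A_0$, since it puts $A'$ and $W$ in duality. So
$A_0\cong\Hom_S(A_0,S)$ as $A_0$-modules, and $A=\widehat S\otimes A_0$ is Gorenstein. Let $R$ be given by Lemma
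\ref{Ldomain} with $\mathcal Q=\{1,\ldots,s\}$. Then $R$ is Gorenstein and $\G$ is a domain.

It remains to compute $\rho(x_1^q,x_2^q,x_3^q)$ for $1\leq q\leq s=c-1$. By Lemma \ref{Linitial},
$\ov A=Z\theta_4\oplus N$ as graded $S$-modules, where $N$ is generated in degrees at most $d_4+c+5$. (This is the degree
of $x_1\theta_1\theta_2\theta_3\theta_4$.) Let $\ov S=S/(x_1^q,x_2^q,x_3^q)$, an Artinian Gorenstein ring with socle degree
$3q-3$. Then
$$\tp(N\otimes\ov S)\leq d_4+c+2+3q .$$
As $q<c$, the elements $x_2^c$ and $x_3^c$ are zero in $\ov S$. So \eqref{Eres} gives
$$Z\otimes\ov S\cong\ov S(-b-1)^2\oplus(\ov S/x_1\ov S)(-b-c).$$
The two summands end in degrees $c+1+3q$ and $2c+1+2q$. Since $q\leq c-1$, we have $2c+1+2q\geq c+2+3q$. Therefore
$$\tp(\ov A\otimes\ov S)=d_4+2c+1+2q\quad\text{and}\quad\rho(x_1^q,x_2^q,x_3^q)=d_4+2c+1-q .$$
By Proposition \ref{Proot}(c), the numbers $r_{J_1}(\m),\ldots,r_{J_s}(\m)$ are $s$ consecutive integers.
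\end{proof}

\begin{remark}
By Remark \ref{Rkoszul}(2) and Proposition \ref{Plength}, adjoining variables gives examples as in Theorems \ref{Tgood}
and \ref{Tsharp} in all higher dimensions, except that the normal complete intersections no longer have isolated
singularities. We have proved these two theorems only in characteristic zero, and we have not determined which sets
$\Sigma(R)$ occur for the classes of rings in Theorem \ref{Tgood}.
\end{remark}

Our constructions leave two cases of Sally's question open.

\begin{question}
Is $r_J(\m)$ independent of $J$ when $R$ is a complete intersection and $\G$ is a domain? Is it independent of $J$ when
$R$ is Gorenstein and $\G$ is normal?
\end{question}

\end{document}
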